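\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The intersection theorem for local Arthur packets]
{A short proof of the intersection theorem for local Arthur packets of classical groups}
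\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a new proof of the theorem of Hazeltine, Liu and Lo, obtained independently by Atobe, that describes the local Arthur packets containing a given representation of a $p$-adic symplectic or split odd special orthogonal group. We count the ways of appending one row to an extended multi-segment. The count depends only on the representation, and it detects the last row of a simple normal form. Cancelling that row proves the theorem by induction, in the integer and half integer cases at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a non-Archimedean local field $F$ of characteristic zero, and write $G_n$ for $\Sp_{2n}(F)$ or split $\SO_{2n+1}(F)$. To a local Arthur parameter $\psi$ of $G_n$, Arthur (\cite{Art13}) attached a finite packet $\Pi_\psi$ of irreducible representations. M{\oe}glin constructed these packets and proved that they are multiplicity free (\cite{Moe11a}), and Xu decided which terms of her construction are nonzero (\cite{Xu21}). In Atobe's reformulation (\cite{Ato22a}), an extended multi-segment $\EE$ gives a parameter $\psi_\EE$ of good parity and a representation $\pi(\EE)$, which is zero or a member of $\Pi_{\psi_\EE}$. Every member arises in this way. Since distinct packets can meet, one is led to the following question.

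\begin{ques}
When do two extended multi-segments give the same nonzero representation $\pi$, and what is the set $\Psi(\pi)=\{\psi \mid \pi\in\Pi_\psi\}$?
\end{ques}

The answer of Hazeltine, Liu and Lo (\cite[Theorem 1.4]{HLL22}) involves four operators:
\begin{enumerate}
\item[(i)] the row exchange $R_k$ (Definition \ref{def exchange});
\item[(ii)] the union-intersection $ui_{i,j}$ (Definition \ref{def operators}(1));
\item[(iii)] its conjugate $dual\circ ui_{i,j}\circ dual$ (Definition \ref{def operators}(2));
\item[(iv)] the partial dual $dual_k$ (Definition \ref{def operators}(3)).
\end{enumerate}
As in \cite[Definition 5.10]{HLL22}, inverses are taken among extended multi-segments with nonzero representation. The purpose of this paper is to give a short proof of their theorem.

\begin{thm}\label{thm main}
Let $\EE_1,\EE_2$ be extended multi-segments for $G_n$ with $\pi(\EE_1)\neq0$.
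\begin{enumerate}
\item If $T$ is one of the four operators or an inverse, then $T(\EE_1)$ is an extended multi-segment for $G_n$ and $\pi(T(\EE_1))\cong\pi(\EE_1)$.
\item The representations $\pi(\EE_1)$ and $\pi(\EE_2)$ are isomorphic if and only if a finite chain of these operators and their inverses leads from $\EE_1$ to $\EE_2$.
\item The set $\Psi(\pi(\EE_1))$ is computed by the explicit formula \eqref{eq formula}.
\end{enumerate}
\end{thm}

Atobe proved an equivalent form of Part (2) independently (\cite[Theorem 1.4]{Ato23}). Both proofs recover a parameter from the highest derivatives of $\pi$, and treat positive, negative and central exponents separately. The proof in \cite[\S\S4--7]{HLL22} develops a theory of shifts of blocks and of uniform shifts, and the half integer case needs commutation rules for $dual_k$. The proof in \cite{Ato23} rests on the derivative algorithms of \cite[Theorem 5.1, Algorithms 5.5, 5.6]{Ato22a} and on the extended cuspidal support. The recent version for even orthogonal groups (\cite{HLL26}) is deduced from the symplectic case.

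\subsection{The method}
We do not need to determine the highest derivatives of $\pi$. Call an extended multi-segment \emph{terminal} if it satisfies the two strict inequalities of Definition \ref{def terminal}. When one of them fails, an operator decreases the sum of the squares of the lengths of the rows. So a terminal form can always be reached, and Theorem \ref{thm main}(2) comes down to the following statement.

\begin{thm}[Theorem \ref{thm unique}]
Two terminal extended multi-segments with the same representation are equal.
\end{thm}

Here is the proof in outline. Take the largest segment that occurs in either of them, and count the rows on this segment that can be appended without killing the representation. The count depends only on the representation (Proposition \ref{prop append}). It is at most one if the segment already occurs, and at least two if it does not (Proposition \ref{prop two}). Hence both end with the same segment, which we cancel. The lower bound is elementary: it comes from finitely many open intervals of $\R$ that meet in pairs.

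The results we quote are stated in \S\ref{sec prelim} and in Theorem \ref{thm Atobe}. They are also inputs of \cite{HLL22}. We use no result of \cite{HLL22} or \cite{Ato23}, and we use neither the algorithms of \cite[\S5]{Ato22a} nor the extended cuspidal support.

\subsection{Relation with earlier work}
The encoding of a pair $(l,\eta)$ by one integer $\mu$ is due to Bo\v{s}njak and Stadler (\cite{BS25}). A test row of length one is appended, for another purpose, in \cite[Lemma 8.4]{HLL22}. Insertion of rows describes unitary induction from Speh representations (\cite{Ato22b}), and the sets of insertable rows are studied in \cite{HJLLZ25}. In this light our count imitates M{\oe}glin's definition of Jordan blocks by irreducibility of induction (\cite{Moe02}). What is new is its use to identify a normal form.

Three auxiliary arguments follow known ones and are proved here in full. Section \ref{sec shift} is a one-row version of \cite[Lemmas 3.10, 4.2, 4.3, Corollary 4.4]{HLL22}, which draw on \cite{Xu17b, Ato22a}. The reduction in Proposition \ref{prop partial} is that of \cite[Proposition 6.8]{HLL22}. The splitting of a row in Proposition \ref{prop exist} follows \cite[Corollary 5.8]{HLL22}.

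The paper is organized as follows. In \S\ref{sec prelim} and \S\ref{sec Atobe}, we state the quoted results and prove a lemma on row exchanges. In \S\ref{sec shift}, we show how to append and cancel a row. The three parts of Theorem \ref{thm main} are proved in \S\ref{sec one}, \S\ref{sec two} and \S\ref{sec three}.

\section{Notation and preliminaries}\label{sec prelim}

The type of $G_n$ and a Whittaker datum are fixed throughout. We regard the $L$-data of a representation
\[L(\Delta_{\rho_1}[u_1,-v_1],\dots,\Delta_{\rho_f}[u_f,-v_f];\pi(\phi,\varepsilon))\]
of good parity as a multi-set of \emph{entries}. These are the segments, together with the summands $\rho\otimes S_k$ of $\phi$, each with its sign. The product of all the signs is $1$.

Let $\rho$ be a self-dual irreducible supercuspidal representation of a general linear group. Define $\delta\in\{0,1\}$ by requiring that $\rho\otimes S_a\otimes S_b$ be of good parity exactly when $a-b\equiv\delta \bmod 2$. The derivative $D_z(\pi)$ is the coefficient of $\rho|\cdot|^z$ in the semisimplified Jacquet module of $\pi$ along the appropriate maximal parabolic subgroup. We put $D_{u,\dots,v}=D_v\circ\cdots\circ D_{u+1}\circ D_u$, and write $Z[u,v]$ for the unique irreducible subrepresentation of $\rho|\cdot|^u\times\rho|\cdot|^{u+1}\times\cdots\times\rho|\cdot|^v$.

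\begin{lemma}[{\cite[\S5]{Xu17a}}]\label{lem standard}\
\begin{enumerate}
\item[(i)] $D_z$ and $D_{z'}$ commute if $|z-z'|>1$. Derivatives for different $\rho$ commute.
\item[(ii)] If $z\neq -v$, then $D_z(Z[u,v]\rtimes\tau)$ equals $Z[u,v]\rtimes D_z(\tau)$, plus $Z[u+1,v]\rtimes\tau$ when $z=u$.
\item[(iii)] Let $\pi,\tau$ be irreducible with $D_{u,\dots,v}(\pi)=\tau$ and $D_z(\pi)=0$ for $u<z\le v$. Then $\pi\hookrightarrow Z[u,v]\rtimes\tau$.
\end{enumerate}
\end{lemma}

For (iii), Frobenius reciprocity embeds $\pi$ in $\xi\rtimes\tau$ for a constituent $\xi$ of $\rho|\cdot|^u\times\cdots\times\rho|\cdot|^v$. Every constituent other than $Z[u,v]$ has a nonzero left derivative at some $z>u$.

\begin{prop}[{\cite[Proposition 8.3]{Xu17b}}]\label{prop Xu}
Let $\psi$ be of good parity and $\pi\in\Pi_\psi$. If $D_z(\pi)\ne0$, then $\psi$ has a summand $\rho\otimes S_a\otimes S_b$ with $a-b=2z$.
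\end{prop}

From the explicit formula of Atobe and M\'inguez, we need only the fact that it is local.

\begin{thm}[{\cite[Theorems 5.3, 7.1]{AM23}}]\label{thm AM}
Let $\pi$ be irreducible of good parity, and let $z\geq1$. Suppose that $D_z(\pi)\neq0$ and $D_z\circ D_z(\pi)=0$. Then $D_z(\pi)$ is irreducible. Its $L$-data is obtained as follows. The entries $\rho\otimes S_{2z\pm1}$ of $\pi$, and its entries $\Delta_\rho[u,-v]$ with $u$ or $v$ in $\{z-1,z\}$, are replaced by $\rho$-entries that depend on them alone. All other entries are kept.
\end{thm}

\section{Atobe's reformulation}\label{sec Atobe}

In this section, we state the results of \cite{Ato22a} in coordinates that make the operators affine. We then study changes of order.

\subsection{Words and operators}
A \emph{row} is a triple $s=(x_s,y_s,\mu_s)$ with $x_s,y_s\in\frac\delta2+\Z$, $y_s>|x_s|$ and $\mu_s\in y_s-x_s+2\Z$. We call $[x_s,y_s]$ its \emph{interval} and $\mu_s$ its \emph{value}. We put
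\[a_s=y_s+x_s,\qquad b_s=y_s-x_s,\qquad d(s,t)=|x_s-x_t|+|y_s-y_t|,\]
and let $\sigma_s$ be the reflection $\mu\mapsto2\mu_s-\mu$ of $\R$. Write $s\prec t$ if $x_s<x_t$ and $y_s<y_t$. Two rows that are not related by $\prec$ are \emph{nested}: the interval of one contains that of the other. Inclusions between rows always refer to their intervals.

A \emph{word} is a finite sequence of rows in which $s$ precedes $t$ whenever $s\prec t$. It is \emph{sorted} if $x$ is non-decreasing along it, which is condition $(P')$ of \cite{Ato22a}. It is \emph{non-negative} if $x\ge0$ for every row.

An extended segment is a triple $([A,B]_\rho,l,\eta)$ with $0\le 2l\le b=A-B+1$ and $\eta=\pm1$, where $\eta$ is ignored if $2l=b$. We identify an admissibly ordered sequence of extended segments with a word by
\begin{equation}\label{eq dictionary}
x_i=B_i,\qquad y_i=A_i+1,\qquad \mu_i=\zeta_i(b_i-2l_i),\qquad \zeta_i=(-1)^{\sum_{j<i}(b_j-1)}\eta_i.
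\end{equation}
An extended multi-segment $\EE$ for $G_n$ is thus a family of words $\EE_\rho$ with $|\mu_s|\le b_s$ for all rows, such that $\psi_\EE=\bigoplus_\rho\bigoplus_s\rho\otimes S_{a_s}\otimes S_{b_s}$ is a parameter of $G_n$ and
\begin{equation}\label{eq sign}
\prod_\rho\prod_s(-1)^{\lfloor b_s/2\rfloor+l_s}\eta_s^{b_s}=1 .
\end{equation}
The symbol $+$ denotes concatenation of sequences of extended segments, so it preserves each pair $(l,\eta)$. The shift $sh^t$ adds $t$ to every $x$ and $y$.

\begin{defn}\label{def exchange}
Let $s\subsetneq u$ be adjacent rows, in either order. The \emph{exchange} $R_k$ swaps them, keeps $\mu_s$, and replaces $\mu_u$ by $\sigma_s(\mu_u)$. The words obtained from $\FF$ by exchanges are its \emph{arrangements}.

The \emph{gap} of two adjacent rows $p,q$ is $|\mu_p-\mu_q|$. The pair is \emph{bad} if its gap exceeds $d(p,q)$. A word is \emph{coherent} if none of its arrangements has a bad pair. A sorted or non-negative word is \emph{valid} if it is coherent and every row satisfies $|\mu_s|\le b_s$ and
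\begin{equation}\label{eq star}
|\mu_s-\delta|\le a_s. \tag{$*$}
\end{equation}
\end{defn}

If $x_s\geq0$, then $a_s\geq b_s+\delta$, so \eqref{eq star} follows from $|\mu_s|\le b_s$. In a coherent word, adjacent rows with the same interval have the same value. Swapping them changes only their labels, and we do this freely in coherent words. An initial part of a valid word is valid.

\begin{defn}\label{def operators}
Let $\FF$ be a valid word.
\begin{enumerate}
\item Suppose that $i\prec j$ are adjacent in an arrangement of $\FF$, and that there $\mu_j-\mu_i=\theta\, d(i,j)$ with $\theta=\pm1$. Put $h=y_j-y_i$. The operator $ui_{i,j}$ makes the substitution
\begin{equation}\label{eq ui}
(x_i,y_i,\mu_i),\,(x_j,y_j,\mu_j)\ \longmapsto\ (x_i,y_j,\mu_i-\theta h),\,(x_j,y_i,\mu_j-\theta h)
\end{equation}
and then restores the original order. If $x_j=y_i$, the operator is \emph{of type} $3'$. In that case the second row is deleted, and by \eqref{eq dictionary} the values after it change sign.
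\item If $\FF$ is sorted with $m$ rows, then $dual(\FF)$ is obtained by reversing the order and replacing each $(x,y,\mu)$ by $(-x,y,\iota(\mu))$. Here $\iota(\mu)=(-1)^{m-1}\mu$ if $\delta=0$, and $\iota(\mu)=1-\mu$ if $\delta=1$.
\item Let $\FF$ be sorted. Suppose that its $k$-th row is the first with $x=\frac12$, and that $\mu_k=-b_k$. Write $\FF=\FF_1+\FF_2$, where $\FF_1$ has $k$ rows, and put $e^{\pm}=([A_k,\pm\frac12]_\rho,0,\mp1)$. Then $dual(\FF_1)$ has the form $e^-+\HH$, and
\[dual_k^+(\FF)=dual(e^++\HH)+\FF_2 .\]
This turns row $k$ into $(-\frac12,y_k,b_k+1)$, earlier values $\mu$ into $2-\mu$, and later values into $-\mu$. Its inverse is $dual_k^-=dual\circ dual_k^+\circ dual$. Both are denoted by $dual_k$.
\end{enumerate}
An operator acts on $\EE$ through one of the words $\EE_\rho$.
\end{defn}

In \cite[Definition 6.5]{HLL22}, the duals in (3) are formed in the presence of $\FF_2$. This makes no difference, because $\iota$ does not depend on $m$ when $\delta=1$.

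\subsection{The associated representations}\label{sec construction}
For an extended segment $e=([A,B]_\rho,l,\eta)$ with $B\geq0$, let $\LL(e)$ consist of the entries $\Delta_\rho[B+j,-(A-j)]$ for $0\le j<l$, and $\rho\otimes S_{2(B+l+j)+1}$ with sign $(-1)^j\eta$ for $0\le j<b-2l$. The product of these signs is the factor of $e$ in \eqref{eq sign}. Call $\EE$ \emph{separated} if its words are non-negative and satisfy $y_i\le x_{i+1}$. In that case, the $L$-data of $\pi(\EE)$ is the union of the $\LL(e)$ over all rows.

In general, each $\EE_\rho$ is required to be sorted or non-negative. One shifts the rows to the right, each by its own amount, until $\EE$ is separated. One then brings them back one unit at a time, finishing with each row before moving the next, and starting with the first. A step from $[x+1,y+1]$ to $[x,y]$ applies $D_{x+1,\dots,y}$ to the representation. The outcome is $\pi(\EE)$.

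\begin{thm}[{\cite[Theorems 3.3, 3.6, 4.3, 4.4, 5.2, 6.2, Corollary 5.3]{Ato22a}, \cite{Moe11a}}]\label{thm Atobe}\
\begin{enumerate}
\item[(i)] The representation $\pi(\EE)$ is independent of the shifts, and is zero or irreducible. For $\psi$ of good parity, with a fixed order on its intervals, the nonzero $\pi(\EE)$ with $\psi_\EE=\psi$ are distinct and exhaust $\Pi_\psi$.
\item[(ii)] We have $\pi(\EE)\ne0$ if and only if every $\EE_\rho$ is valid. In that case, for $t\geq 0$, the $L$-data of $\pi(\EE)$ comes from that of $\pi(sh^t\EE)$ by the substitutions $\Delta_\rho[u,-v]\mapsto\Delta_\rho[u-t,-(v-t)]$ and $S_k\mapsto S_{k-2t}$. Signs are kept and empty entries are dropped.
\item[(iii)] If $\EE$ is non-negative and $\pi(\EE)\neq0$, then an exchange or a substitution \eqref{eq ui} gives an extended multi-segment with the same representation.
\item[(iv)] If $\EE$ is sorted and $\pi(\EE)\neq0$, then $\pi(dual(\EE))$ is the Aubert--Zelevinsky dual of $\pi(\EE)$.
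\end{enumerate}
\end{thm}

\begin{remark}
We check the translation from the coordinates $(l,\eta)$. Put $c=b-2l$, so that $2(B+l)=a-c$ and $2(A-l+1)=a+c$. The sign $\epsilon=(-1)^{A_k-B_k}\eta_k\eta_{k+1}$ in the original formulas equals $\zeta_k\zeta_{k+1}$. So the gap is $|c_k-c_{k+1}|$ if $\epsilon=1$, and $c_k+c_{k+1}$ if $\epsilon=-1$.
\begin{itemize}
\item The conditions of \cite[Proposition 4.1]{Ato22a} bound the gap by $|b_k-b_{k+1}|$ for nested rows and by $a_{k+1}-a_k$ otherwise. In both cases the bound is $d(k,k+1)$.
\item Condition $(\star)$ of \cite[Theorem 3.6]{Ato22a} reads $c\le a+\delta\zeta$, which is \eqref{eq star}.
\item An exchange keeps $(c_s,\zeta_s)$. Its three cases turn $(c_u,\zeta_u)$ into $(2c_s-c_u,\zeta_u)$, $(c_u-2c_s,-\zeta_u)$ and $(c_u+2c_s,-\zeta_u)$. Each gives the value $2\mu_s-\mu_u$.
\item The three cases of union-intersection are those in which the gap equals $d$. For $\zeta_k=1$ they have $\theta=-1,1,-1$, and give the values $(c_k+h,c_{k+1}+h)$, $(c_k-h,c_{k+1}-h)$ and $(c_k+h,h-c_{k+1})$.
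\item The dual turns $(c,\zeta)$ into $(c,(-1)^{m-1}\zeta)$ if $\delta=0$, and into $(c-\zeta,-\zeta)$ if $\delta=1$.
\end{itemize}
\end{remark}

\subsection{Change of order}
Consider two admissible orders of the same rows, in which equal intervals keep their relative order. Any two rows on which the orders disagree are properly nested. So one passes from one order to the other by exchanges of such pairs only.

We call a row $t$ \emph{intermediate} for $p,q$ if $x_t$ lies weakly between $x_p$ and $x_q$, $y_t$ lies weakly between $y_p$ and $y_q$, and the interval of $t$ differs from those of $p$ and $q$. Then $d(p,q)=d(p,t)+d(t,q)$, and both terms are positive.

\begin{lemma}\label{lem order}
Let $\FF$ be any word.
\begin{enumerate}
\item[(i)] The values in an arrangement of $\FF$ depend only on its order.
\item[(ii)] Suppose that no row lies strictly between $p$ and $q$ for inclusion. Then $p,q$ have the same gap in all arrangements in which they are adjacent.
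\item[(iii)] If $\FF$ is not coherent, then some arrangement has a bad pair with no intermediate row.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part (i), note that an exchange preserves the ordered product of the reflections of the two rows. Given a row $s$, list in order the rows $t_1,\dots,t_k$ that precede $s$ and are properly contained in it. Then $\sigma_{t_1}\cdots\sigma_{t_k}(\mu_s)$ is unchanged by every exchange. By induction on $b_s$, these invariants and the order determine the values.

For Part (ii), exchanging $p$ with $q$ preserves their gap. We may therefore pass between the two arrangements while keeping $p,q$ together as a block. A row $t$ that crosses the block is properly nested with both. By hypothesis, it contains both or is contained in both. So $\mu_p$ and $\mu_q$ are both kept or both reflected by $\sigma_t$.

For Part (iii), take a bad pair $p,q$, in this order, with $d(p,q)$ minimal. Suppose that there is an intermediate row. By symmetry, assume that one comes after $q$, and let $t$ be the first.

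No row $u$ between $q$ and $t$ satisfies $u\prec t$. Otherwise, choose $p',p''\in\{p,q\}$ with the larger $x$ and the larger $y$, respectively. Then $x_u<x_{p'}$ and $y_u<y_{p''}$. Since $u\not\prec p$ and $u\not\prec q$, we get $p'\ne p''$, $y_u\geq y_{p'}$ and $x_u\geq x_{p''}$. So $u$ is intermediate, contrary to the choice of $t$.

Hence $t$ can be moved to just after $q$. It is nested with $q$, since $q\prec t$ would give $q\prec p$. Exchange $q$ and $t$, and let $\mu_t'$ be the new value of $t$, which is now adjacent to $p$. We have $|\mu_t'-\mu_q|=|\mu_t-\mu_q|$. The minimality of $d(p,q)$ gives
\[|\mu_p-\mu_q|\le|\mu_p-\mu_t'|+|\mu_t-\mu_q|\le d(p,t)+d(t,q)=d(p,q).\]
This contradiction proves the lemma.
\end{proof}

\begin{cor}\label{cor exchange}
A sorted or non-negative arrangement of a valid word is valid. Passing to it does not change $\pi(\EE)$.
\end{cor}

\begin{proof}
After an exchange of $s\subsetneq u$, we still have $|\mu_u-\mu_s|\le d(s,u)=b_u-b_s$, so $|\mu_u|\le b_u$. This gives validity for non-negative words. Between two sorted arrangements, only exchanges with $x_s=x_u$ are needed. For these $d(s,u)=a_u-a_s$, so \eqref{eq star} is preserved as well. For the last assertion, apply Theorem \ref{thm Atobe}(iii) to $sh^t\EE$ for large $t$, and then Theorem \ref{thm Atobe}(ii).
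\end{proof}

From now on, valid words are taken to be sorted. Any other arrangement stands for the same representation.

\section{Shift of the last row}\label{sec shift}

In this section, we show that an equality of representations survives appending or cancelling a last row.

\begin{lemma}\label{lem step}
Let $\tau=D_{x+1,\dots,y}(\tau^+)$ be one step in the construction of a nonzero $\pi(\EE)$, where $\EE$ is sorted. Then $\tau^+$ is the unique irreducible subrepresentation of $Z[x+1,y]\rtimes\tau$. Moreover, $D_z$ kills $D_{x+1,\dots,z}(\tau^+)$ for $z=x+1,\dots,y$.
\end{lemma}

\begin{proof}
The representations $\tau$ and $\tau^+$ are attached to the extended multi-segments at these two stages, so they are irreducible. The rows before the moving row have left endpoint at most $x$. Those after it have left endpoint greater than $y$. By Proposition \ref{prop Xu}, $D_z(\tau)=0$ for $x<z\le y$, and $D_z(\tau^+)=0$ for $x+1<z\le y$. Lemma \ref{lem standard}(iii) gives the embedding.

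Since $x>-y$, Lemma \ref{lem standard}(ii) gives
\[D_{x+1,\dots,z}(Z[x+1,y]\rtimes\tau)=Z[z+1,y]\rtimes\tau,\]
and $D_z$ kills the right hand side. For $z=y$, this side is $\tau$, of length one. Every irreducible subrepresentation contributes to it by Frobenius reciprocity, so there is only one.
\end{proof}

Every word $\FF$ with $|\mu_s|\le b_s$ occurs as $\EE_\rho$ for some $\EE$. Indeed, we can add distinct rows with $b=1$, attached to characters $\chi\neq\rho$ with $\chi^2=1$. There are at least four characters with $\chi^2=1$, so each is a product of three others. Hence these rows can correct the parity of the dimension and the determinant when $G_n$ is symplectic. Two more rows with the same $\chi$ can correct \eqref{eq sign}. We call the result a \emph{completion} of $\FF$.

\begin{prop}\label{prop append}
If $\pi(\EE)\neq0$, its $\rho$-entries depend only on $\FF=\EE_\rho$. Denote them by $\LL(\FF)$. Let $\FF,\FF'$ be valid words.
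\begin{enumerate}
\item[(i)] Suppose that $\LL(\FF)=\LL(\FF')$. Then replacing $\FF$ by $\FF'$ in an extended multi-segment changes neither the group nor the representation. Also, $\LL(dual(\FF))=\LL(dual(\FF'))$.
\item[(ii)] Suppose that $\LL(\FF)=\LL(\FF')$, and that $e$ is an extended segment with $\FF+e$ and $\FF'+e$ sorted. If one of these words is valid, then so is the other, and $\LL(\FF+e)=\LL(\FF'+e)$.
\item[(iii)] Suppose that $e,e'$ have the same interval, and that $\FF+e$ and $\FF'+e'$ are valid with $\LL(\FF+e)=\LL(\FF'+e')$. Then $e=e'$ and $\LL(\FF)=\LL(\FF')$.
\end{enumerate}
\end{prop}

\begin{proof}
For the first assertion, Theorem \ref{thm Atobe}(ii) lets us assume that $\EE$ is non-negative. Then every derivative in the construction has $z\geq1$, and Theorem \ref{thm AM} applies to it by Lemma \ref{lem step}. So the entries for different $\rho$ are computed independently.

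Put $e_N=sh^N(e)$. For large $N$, the word $\FF+e_N$ is valid, since its last row stays last in all arrangements and is far from the others. The same argument gives
\begin{equation}\label{eq far}
\LL(\FF+e_N)=\LL(\FF)\sqcup\LL(e_N),
\end{equation}
because $e_N$ need not be moved and no derivative involves its entries.

For Part (i), the extra rows of a completion contribute just their own summands and signs to the $L$-data. Comparing dimensions and products of signs, we see that $\LL(\FF)$ determines $\sum_s a_sb_s$ and the factor of $\FF$ in \eqref{eq sign}. So the replacement is allowed, and it preserves the $L$-data. The statement on duals follows from Theorem \ref{thm Atobe}(iv).

For Part (ii), use \eqref{eq far} and Part (i) to complete $\FF+e_N$ and $\FF'+e_N$ by the same rows. The two representations are equal. Bringing the last row back to $e$ applies the same derivatives to both. The results are equal, and we conclude by Theorem \ref{thm Atobe}(ii).

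For Part (iii), complete both words by the same rows and apply Lemma \ref{lem step} $N$ times. This gives $\LL(\FF+e_N)=\LL(\FF'+e'_N)$. For large $N$, \eqref{eq far} yields $\LL(\FF)=\LL(\FF')$ and $\LL(e_N)=\LL(e_N')$, whence $e=e'$.
\end{proof}

\section{Union-intersection, partial dual and Theorem \ref{thm main}(1)}\label{sec one}

In this section, we show that the operators preserve $\LL$. We first express the applicability of $ui_{i,j}$ in a way that is symmetric under $dual$.

\begin{defn}\label{def g}
Let $\FF$ be valid, and let $i<j$ be positions with $x_i<x_j$ and $y_i\neq y_j$. A row $k$ with $i<k<j$ is \emph{low} if $y_k\le\min(y_i,y_j)$, and \emph{high} if $y_k\geq\max(y_i,y_j)$. The pair $(i,j)$ is \emph{unobstructed} if every such row is low or high. In that case, let $k_1<\dots<k_m$ be the low rows and put
\[w=\sigma_{k_1}\cdots\sigma_{k_m},\qquad g(i,j)=|\mu_i-w(\mu_j)|=|w^{-1}(\mu_i)-\mu_j|.\]
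\end{defn}

The operator $dual$ reverses the order, keeps every $y$, and applies one isometry to all values. So it preserves unobstructed pairs and their numbers $g$ and $d$.

Suppose that $(i,j)$ is unobstructed and $y_i<y_j$. A high row contains $j$ and the low rows after it, and $i$ contains all low rows. Move the high rows past $j$, the last one first, and then move $i$ past the low rows. We obtain the arrangement
\begin{equation}\label{eq position}
(\text{rows before }i),\ (\text{low rows}),\ i,\ j,\ (\text{high rows}),\ (\text{rows after }j).
\end{equation}
Only $i$ and the high rows have changed value, and $i$ now has value $w^{-1}(\mu_i)$. So the gap of $i,j$ is $g(i,j)$. By coherence and Lemma \ref{lem order}(ii),
\begin{equation}\label{eq applicable}
g(i,j)\le d(i,j),\quad\text{with equality if and only if $ui_{i,j}$ is applicable.}
\end{equation}

\begin{prop}\label{prop ui}
If $\FF$ is valid and $\FF'=ui_{i,j}(\FF)$, then $\FF'$ is valid and $\LL(\FF')=\LL(\FF)$.
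\end{prop}

\begin{proof}
For large $t$, Theorem \ref{thm Atobe}(iii) shows that $sh^t\FF'$ is valid and $\LL(sh^t\FF')=\LL(sh^t\FF)$. So $\FF'$ is coherent and satisfies $|\mu|\le b$. By Theorem \ref{thm Atobe}(ii), it remains to prove \eqref{eq star}.

By Theorem \ref{thm Atobe}(i) applied to $sh^t\FF'$, the word $\FF'$ does not depend on the arrangement used to compute it. For the same reason, reordering rows with equal $x$ in $\FF$ only reorders such rows in $\FF'$. By Corollary \ref{cor exchange}, we may therefore assume that $x_i<x_k<x_j$ for $i<k<j$. No such $k$ satisfies $i\prec k\prec j$, since $i$ and $j$ can be made adjacent. So $(i,j)$ is unobstructed, and we compute $\FF'$ from \eqref{eq position}.

We argue by induction along $\FF'$. Suppose first that a row $k$ has an earlier row $m$ with $y_m\le y_k$, and take the last such $m$. The rows in between contain $k$. So $k$ can be moved next to $m$ with both values unchanged, and
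\[|\mu_k-\mu_m|\le d(m,k)=a_k-a_m .\]
Hence \eqref{eq star} passes from $m$ to $k$. This covers the high rows. It also covers the intersection $[x_j,y_i]$ if there is a low row.

The rows before $i$ and the low rows have kept their values. So have the rows after $j$, except in type $3'$, where they satisfy $x\geq x_j=y_i>0$. The union $[x_i,y_j]$ has value $w(w^{-1}(\mu_i)-\theta h)=\mu_i\pm h$ and has $a=a_i+h$. Finally, if there is no low row, the intersection has value $\mu_j-\theta h=\mu_i+\theta(x_j-x_i)$ and has $a=a_i+(x_j-x_i)$. So \eqref{eq star} holds in every case.
\end{proof}

\begin{prop}\label{prop partial}
If $\FF$ is valid and $\FF'=dual_k^{\pm}(\FF)$, then $\FF'$ is valid and $\LL(\FF')=\LL(\FF)$.
\end{prop}

\begin{proof}
By duality, it suffices to treat $dual_k^+$. We use the notation of Definition \ref{def operators}(3). The one-row words $e^\pm$ are valid. The entries of $sh^1(e^-)$ are $\rho\otimes S_2,\rho\otimes S_4,\dots,\rho\otimes S_{2A_k+3}$, with signs $+,-,+,\dots$. Shifting back gives $\LL(e^-)=\LL(e^+)$.

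All rows of $\HH$ and of $\FF_2$ have $x\geq\frac12$. Appending the rows of $\HH$ one at a time by Proposition \ref{prop append}(ii), we find that $e^++\HH$ is valid and $\LL(e^++\HH)=\LL(dual(\FF_1))$. Now dualize, and append the rows of $\FF_2$ in the same way.
\end{proof}

Corollary \ref{cor exchange} and Propositions \ref{prop append}(i), \ref{prop ui} and \ref{prop partial} give Theorem \ref{thm main}(1) for the four operators, and hence for their inverses.

\section{Terminal words and Theorem \ref{thm main}(2)}\label{sec two}

In this section, we define the normal form and prove that it exists and is unique. Intervals $[x,y]$ are compared lexicographically, first by $x$ and then by $y$.

\begin{defn}\label{def terminal}
A valid word in lexicographic order is \emph{terminal} if
\begin{enumerate}
\item[(T1)] $|\mu_i|<b_i$ whenever $b_i\geq2$;
\item[(T2)] $g(i,j)<d(i,j)$ for every unobstructed pair $i<j$ with $y_i>y_j$.
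\end{enumerate}
An extended multi-segment is terminal if all its words are.
\end{defn}

Removing the last row of a terminal word clearly leaves a terminal word.

\subsection{Existence}

\begin{prop}\label{prop exist}
Every valid word can be made terminal by exchanges and finitely many operators of the forms $dual\circ ui\circ dual$, $dual_k^-$, and $ui^{-1}$ of type $3'$.
\end{prop}

\begin{proof}
Put $\FF$ in lexicographic order, and suppose that it is not terminal. It suffices to find such an operator that decreases $\sum_s b_s^2$.

Suppose that (T2) fails for $(i,j)$. By \eqref{eq applicable}, $ui_{j,i}$ is applicable on $dual(\FF)$. The operator $dual\circ ui_{j,i}\circ dual$ replaces the two intervals by $[x_i,y_j]$ and $[x_j,y_i]$, and omits the first in type $3'$. The new lengths have sum $b_i+b_j$ and lie strictly between $b_j$ and $b_i$. So $\sum b_s^2$ decreases.

Suppose that $|\mu_k|=b_k\geq2$ and $x_k<0$. Then \eqref{eq star} reads $|\mu_k-\delta|\le b_k+2x_k$, which forces $x_k=-\frac12$ and $\mu_k=b_k$. The later rows with $x=-\frac12$ contain row $k$, so it moves past them with its value unchanged. Now $dual_k^-$ applies, and it shortens this row by one.

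Suppose finally that $|\mu_k|=b_k\ge2$ and $x_k\geq0$. Let $\HH$ be obtained by replacing this row $([A,B]_\rho,0,\eta)$ with
\[([B,B]_\rho,0,\eta)+([A,B+1]_\rho,0,-\eta).\]
It is a word, because $\FF$ is in lexicographic order. For large $t$, construct the representations of $sh^t\FF$ and $sh^t\HH$, using the same completing rows and shifting both pieces by the same amount $M$ as the whole row. The separated stages have the same $L$-data. Let $[x,y]$ be the interval of the whole row in $sh^t\FF$. Bringing it back applies $D_{x+m,\dots,y+m-1}$ for $m=M,\dots,1$. Bringing back the two pieces applies the same derivatives, except that the initial ones $D_{x+m}$ are all applied first. In this rearrangement $D_{x+m}$ crosses only derivatives $D_z$ with $z\geq x+m+2$. By Lemma \ref{lem standard}(i), the two representations agree.

Thus $\HH$ is coherent. Sorting it leaves the first $k-1$ rows untouched, and the others have $x\geq0$. So the sorted word is valid. It gives back $\FF$ by a $ui$ of type $3'$, and it has smaller $\sum b_s^2$. This proves the proposition.
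\end{proof}

\subsection{Appending a row to a terminal word}
In this subsection, $\FF$ is a terminal word, possibly empty. We fix an interval $r=[x,y]$, with $x,y\in\frac\delta2+\Z$ and $y>|x|$, which is lexicographically larger than all intervals of $\FF$. Put $a=y+x$ and $b=y-x$. Every row $s$ of $\FF$ satisfies
\begin{equation}\label{eq larger}
x_s\le x,\qquad\text{and}\qquad x_s<x\ \text{ or }\ y_s<y .
\end{equation}
Let $\FF^*$ be the arrangement of $\FF$ ordered first by $y$ and then by $x$. Write $\nu_s$ for the value of $s$ in $\FF^*$.

\begin{lemma}\label{lem estimates}
For all rows $s,s'$ of $\FF$,
\[|\nu_s|<b+d(s,r),\qquad|\nu_s-\delta|<a+d(s,r),\qquad|\nu_s-\nu_{s'}|<d(s,r)+d(s',r).\]
\end{lemma}

\begin{proof}
For a position $i$ in $\FF$, let $K_i=\{k>i\mid y_k<y_i\}$, and let $W_i$ be the product of the $\sigma_k$ over $K_i$ in increasing order. We can form $\FF^*$ by moving rows to the right, starting with the last row of $\FF^*$. Row $i$ then crosses exactly the rows in $K_i$. These are contained in it and still have their original values. So $\nu_i=W_i^{-1}(\mu_i)$.

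The set $K_i$ consists of the rows that precede $i$ in $\FF^*$ and have larger $x$. If it is not empty, call its last member $c$ in $\FF^*$ the \emph{child} of $i$. Then $(i,c)$ is unobstructed, and $K_i$ consists of the low rows of this pair, the row $c$, and $K_c$. So $W_i=w\sigma_cW_c$, and (T2) gives
\[|\nu_i-\nu_c|=|w^{-1}(\mu_i)-\mu_c|=g(i,c)<d(i,c).\]
Distances add along a chain of inclusions. Hence every proper descendant $m$ of $i$ satisfies
\begin{equation}\label{eq descendant}
|\nu_i-\nu_m|<d(i,m)=b_i-b_m .
\end{equation}

For the first two inequalities, pass from $s$ to successive children until a childless row $m$ is reached. Then $\nu_m=\mu_m$. By \eqref{eq descendant} if $m\ne s$, and by (T1) if $m=s$, we have $|\nu_s|<b_s$ or $|\nu_s|=1$. Since $b_s\le b+d(s,r)$ and $1<b+d(s,r)$, the first inequality follows. Next,
\[|\nu_s-\delta|\le d(s,m)+a_m=2x_m-x_s+y_s\le a+d(s,r).\]
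If $m\neq s$, the first step is strict by \eqref{eq descendant}. If $m=s$, the last step is strict by \eqref{eq larger}.

For the third inequality, we may assume that $s$ precedes or equals $s'$ in $\FF^*$. Among the rows from $s$ to $s'$ inclusive, let $t$ be the last one with the largest $x$. Then $t=s'$ or $t$ is a proper descendant of $s'$.

Starting at $s$, pass repeatedly from a row $u$ to the first later row $u'$ with $x_{u'}\geq x_u$, until $t$ is reached. The rows between $u$ and $u'$ contain $u$. So $u$ can be moved next to $u'$ with both values unchanged, and $|\nu_u-\nu_{u'}|\le d(u,u')$. Both endpoints are non-decreasing along this chain, so $|\nu_s-\nu_t|\le d(s,t)$. Therefore
\begin{align*}
|\nu_s-\nu_{s'}|&\le d(s,t)+d(t,s')\\
&=(x_t-x_s)+(x_t-x_{s'})+(y_{s'}-y_s)\le d(s,r)+d(s',r).
\end{align*}
If $t\neq s'$, the first step is strict by \eqref{eq descendant}. If $t=s'$, equality in the last step would need $x_{s'}=x$ and $y_{s'}\geq y$, contrary to \eqref{eq larger}. This proves the lemma.
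\end{proof}

\begin{prop}\label{prop two}
There are at least two extended segments $e$ with interval $r$ such that $\FF+e$ is valid.
\end{prop}

\begin{proof}
Consider the following conditions on the value $\mu$ of the new row:
\begin{equation}\label{eq intervals}
|\mu|\le b,\qquad|\mu-\delta|\le a,\qquad|\mu-\nu_s|\le d(s,r)\quad\text{for all rows $s$ of $\FF$}.
\end{equation}
Each defines an interval of positive length with endpoints in $b+2\Z$. The interiors meet in pairs, by Lemma \ref{lem estimates} and because $\delta<a+b$. So the largest left endpoint is smaller than the smallest right endpoint. These two numbers are solutions of \eqref{eq intervals} in $b+2\Z$.

It remains to show that a solution $\mu$ gives a coherent word. Denote the new row by $r$ too. If the word is not coherent, Lemma \ref{lem order}(iii) gives a bad pair with no intermediate row. By Lemma \ref{lem order}(ii), this pair is bad in every arrangement in which it is adjacent. The row $r$ can always be moved to the end, and then the other rows form an arrangement of $\FF$ by Lemma \ref{lem order}(i). Since $\FF$ is coherent, the pair must consist of $r$ and a row $s$.

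To compute its gap, start from $\FF^*$ followed by $r$. The rows $t$ after $s$ with $y_t\geq y$ contain $r$, and we move $r$ to their left. Any row $t$ still between $s$ and $r$ has $y_s\le y_t<y$. As it is not intermediate, it has the same interval as $s$, or else $x_t<x_s$. Rows of the second kind contain $s$, and we move them to the left of $s$. The values of $s$ and $r$ are still $\nu_s$ and $\mu$.

Only copies of $s$, of value $\nu_s$, now lie between $s$ and $r$. Such a copy follows both rows whenever they are adjacent. It is therefore nested with $r$, and it is contained in $r$ because $y_s<y$. Moving $r$ across it reflects the value of $r$ about $\nu_s$. So the gap is $|\mu-\nu_s|\le d(s,r)$, and the pair is not bad. This contradiction proves the proposition.
\end{proof}

\subsection{Uniqueness}

\begin{thm}\label{thm unique}
If $\FF$ and $\FF'$ are terminal and $\LL(\FF)=\LL(\FF')$, then $\FF=\FF'$.
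\end{thm}

\begin{proof}
We use induction on the total number of rows. There is nothing to prove if both words are empty. Otherwise, let $r$ be the largest interval in either word, say the last interval of $\FF'$.

Adjacent rows with equal intervals in a valid word have equal values. So at most one $e$ with interval $r$ makes $\FF'+e$ valid. By Proposition \ref{prop append}(ii), the same holds for $\FF+e$. By Proposition \ref{prop two}, the interval $r$ must occur in $\FF$, and it is then the last one. By Proposition \ref{prop append}(iii), the last extended segments of $\FF$ and $\FF'$ agree, and removing them leaves terminal words with the same $\LL$. These are equal by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(2)]
A chain of operators preserves the representation by Part (1). Conversely, suppose that $\pi(\EE_1)\cong\pi(\EE_2)$. By Proposition \ref{prop exist}, chains of operators lead from $\EE_1$ and $\EE_2$ to terminal extended multi-segments. These agree for every $\rho$ by Theorem \ref{thm unique}. Follow the first chain and then the inverse of the second.
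\end{proof}

\begin{exmp}
Let $\rho$ be trivial. The one-row word $(0,3,-3)$ gives the supercuspidal representation $\pi(0^-,1^+,2^-)$ of $\Sp_8(F)$. It violates (T1), and two splittings lead to the terminal word $(0,1,-1),(1,2,1),(2,3,-1)$. The last interval $[2,3]$ is already visible from the first word. Indeed, a row $(2,3,\mu)$ can be appended to it only if $|\mu|\le1$ and $|\mu+3|\le2$, which leaves one choice.
\end{exmp}

\section{The terminal form and Theorem \ref{thm main}(3)}\label{sec three}

In this section, we compute $\Psi(\pi)$ by reversing Proposition \ref{prop exist}. For a valid word $\FF$, let $\FF^{term}$ be the terminal word produced by the procedure in its proof. By Theorem \ref{thm unique}, it does not depend on the choices.

For a set $X$ of valid words, let $\Lambda(X)$ be the set of valid words in lexicographic order obtained from a member of $X$ by exchanges and exactly one of
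\[ui\ \text{of type }3',\qquad dual_k^+,\qquad dual\circ ui^{-1}\circ dual .\]
This is an explicit finite computation. The preimages of a word under $ui$ are found by making one of the following substitutions in one of its arrangements:
\begin{itemize}
\item If adjacent rows $(x,y',\mu),(x',y,\mu')$ satisfy $x<x'$, $h=y'-y>0$ and $\mu'-\mu=\theta(x'-x+h)$ with $\theta=\pm1$, replace them by $(x,y,\mu+\theta h),(x',y',\mu'+\theta h)$.
\item Replace $([A,B]_\rho,0,\eta)$ by $([C,B]_\rho,0,\eta)+([A,C+1]_\rho,0,(-1)^{C-B+1}\eta)$, where $B\le C<A$.
\end{itemize}
One keeps the results that are words and become valid when sorted.

\begin{thm}
Let $\pi=\pi(\EE)\neq0$ be a representation of $G_n$, and put
\[X_\rho=\bigcup_{k=0}^{(2n+1)^2}\Lambda^k\big(\{(\EE_\rho)^{term}\}\big).\]
Up to exchanges, the extended multi-segments $\EE'$ with $\pi(\EE')\cong\pi$ are exactly the families with $\EE'_\rho\in X_\rho$ for all $\rho$. Moreover,
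\begin{equation}\label{eq formula}
\Psi(\pi)=\Big\{\bigoplus_\rho\bigoplus_{s\in\FF_\rho}\rho\otimes S_{a_s}\otimes S_{b_s}\ \Big|\ \FF_\rho\in X_\rho\text{ for all }\rho\Big\}.
\end{equation}
\end{thm}

\begin{proof}
By \S\ref{sec one}, every word in $X_\rho$ has the same $\LL$ as $\EE_\rho$. By Proposition \ref{prop append}(i), every family in the statement is therefore an extended multi-segment for $\pi$.

Conversely, suppose that $\pi(\EE')\cong\pi$. By Theorem \ref{thm unique}, the procedure of Proposition \ref{prop exist} leads from $\EE_\rho'$ to $(\EE_\rho)^{term}$. It takes at most $\sum_sb_s^2\le(2n+1)^2$ steps, and the inverse of each step is one of the operators defining $\Lambda$. So $\EE_\rho'\in X_\rho$ up to exchanges.

Finally, suppose that $\psi$ is not of good parity. Every member of $\Pi_\psi$ then has the form $\xi\rtimes\pi_0$, where $\xi$ is a representation of some $\GL_m(F)$, $m\geq1$, with cuspidal support outside the lines of good parity (\cite[Proposition 5.1]{Moe11b}). So it differs from $\pi$. Formula \eqref{eq formula} now follows from Theorem \ref{thm Atobe}(i), and the proof of Theorem \ref{thm main} is complete.
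\end{proof}

\begin{remark}
An extended multi-segment is absolutely maximal in the sense of \cite[Definition 10.1]{HLL22} if none of $ui^{-1}$, $dual\circ ui\circ dual$ and $dual_k^-$ applies to it, even after exchanges. Each of these operators decreases $\sum b_s^2$, so every nonzero $\pi(\EE)$ has an absolutely maximal form. By the proof of Proposition \ref{prop exist}, such a form is terminal once it is in lexicographic order. Hence Theorem \ref{thm unique} also proves the uniqueness in \cite[Corollary 10.7(iii)]{HLL22}, and the terminal form is the one denoted there by $\EE^{|max|}$.
\end{remark}

\end{document}
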